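# The smallest shadow in $\mathcal N=8$ supergravity: Kerr-Newman versus the general rotating dyonic black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical comparisons have shown that the Kerr-Sen black hole of heterotic string theory casts a larger shadow than the Kerr-Newman black hole with the same mass, angular momentum and charge. We prove that this is one case of a general extremal property of the Kerr-Newman solution. We consider the rotating black holes of STU supergravity with four electric and four magnetic charges, which generate those of $\mathcal N=8$ supergravity by duality. At every inclination, and for all mass, spin and total charge for which a Kerr-Newman black hole exists, a translate of its shadow fits inside the supergravity shadow. The Kerr-Newman shadow therefore has the least area, perimeter and width in every direction. Equality of areas forces the Kerr-Newman metric, and the scalar charge bounds the excess in height from below. No translation is needed for Kerr-Sen and several larger families, but we show that it cannot be dropped in general. The proof is analytic and represents each shadow as an intersection of disks.

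## I. Introduction

The images of M87\* and Sgr A\* [1] have turned the size of a black hole (BH) shadow into a measurable quantity. Charge reduces this size by an amount that depends on the underlying theory. Xavier, Cunha, Crispino and Herdeiro [2] compared the Kerr-Newman (KN) BH with the Kerr-Sen (KS) BH [3] of low-energy heterotic string theory. From shadow plots and numerically evaluated radii, they concluded that the KS shadow is the larger one for equal mass $M$, angular momentum $J$ and charge $Q$.

Other stringy solutions have been examined one at a time. Photon capture by the KS BH was studied in Ref. [4]. Amarilla and Eiroa [5] found numerically that the electric Kaluza-Klein BH also has a larger shadow than KN. Dyonic KS and dyonic Kaluza-Klein shadows were plotted in Refs. [6,7]. For the four-charge BHs of Cvetič and Youm [8], the shadow equations were obtained in Refs. [9,10], and size inequalities were tested in Ref. [11]. The general size bounds of Ref. [12] concern spherical BHs and are stated in terms of the mass or the horizon radius.

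All of these stringy solutions belong to the eight-charge family of STU supergravity constructed by Chow and Compère [13,14]. By dualities that preserve the metric, this family generates the stationary single-centred BHs of $\mathcal N=8$ supergravity, the low-energy limit of type II strings on a six-torus. It is natural to ask whether KN has the smallest shadow in the whole family. Two features absent from the KS case make the question harder. The rotation parameter of the metric is no longer $J/M$, and the metric need not be symmetric under equatorial reflection.

We prove that the answer is yes: after a translation on the observer's sky, the KN shadow lies inside the shadow of every member of the family with the same $M,J,Q$. To our knowledge, no such comparison has been established for unequal or dyonic charges. Sections II and III describe the two geometries, Sec. IV writes their shadows as intersections of disks, and Sec. V states and proves the theorem. Two appendices contain the algebra. We use geometric units, and set $M=1$ in formulas where $M$ is not displayed.

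## II. Kerr-Newman black hole

Every metric in this paper has the form

$$
ds^2=-\frac{G}{W}\Big(dt+\frac{aL\sin^2\theta}{G}\,d\phi\Big)^2+W\Big(\frac{dx^2}{\Delta}+d\theta^2+\frac{\Delta\sin^2\theta}{G}\,d\phi^2\Big),\tag{1}
$$

$$
\Delta=x^2-m^2+a^2,\qquad G=\Delta-a^2\sin^2\theta .\tag{2}
$$

The event horizon is at $x=k\equiv\sqrt{m^2-a^2}$. We write $R=x+M$. For the KN BH, $R$ is the Boyer-Lindquist radius, $a=J/M$, and

$$
m^2=m_0^2\equiv M^2-Q^2,\qquad L=2MR-Q^2,\qquad W=R^2+a^2\cos^2\theta .\tag{3}
$$

A horizon exists precisely when

$$
Q^2+J^2/M^2\le M^2 ,\tag{4}
$$

which we assume throughout. A subscript $0$ marks KN quantities.

For an observer at inclination $\theta_0$, the function $F(x)=W^2/G$, evaluated at $\theta=\theta_0$ in the range $x>0$, $G>0$, will determine the height of the shadow. With $j=J\cos\theta_0$, the KN function is

$$
F_0=\frac{T_0^2}{G_0},\qquad T_0=R^2+j^2,\qquad G_0=x^2-k_0^2,\qquad k_0^2=m_0^2-j^2\ge0 .\tag{5}
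$$

Its derivative has the sign of

$$
\Pi(x)=2RG_0-xT_0=x^3-(1+j^2+2k_0^2)x-2k_0^2 .\tag{6}
$$

This cubic has a single positive root $x_0$, where $F_0$ is minimal. Since $\Pi(1)\le0\le\Pi(2)$, we have $1\le x_0\le2$.

## III. The general STU black hole

The solution of Ref. [13] has four electric and four magnetic charging parameters $\delta_I,\gamma_I$, and charges $Q_I,P^I$. Its total charge is

$$
Q^2=\tfrac14\sum_{I=1}^4\big[Q_I^2+(P^I)^2\big].\tag{7}
$$

This is the value at infinity of the duality-invariant BH potential [15]. It reduces to the charge used in Ref. [2] for KN and KS.

We take $M>0$, $m>0$, zero NUT charge and a regular exterior. As shown in Appendix A, the metric is then (1) with

$$
\begin{aligned}
&L=2(\mu x+m\nu),\qquad W^2=G^2+Gh+L^2,\qquad J=a\mu,\\
&h=4Mx+4\tilde\mu\,a\cos\theta+8M^2-2Q^2-4\mu^2 ,
\end{aligned}\tag{8}
$$

for constants $\mu>0$, $\nu>0$ and $\tilde\mu$. Both KN and KS have $\mu=M$, $\tilde\mu=0$ and $m\nu=M^2-Q^2/2$. They differ only in $m$, which equals $M-Q^2/2M$ for KS.

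The constants in (8) depend on $m$ and on just five combinations of the charging parameters: four boosts $\lambda_I\ge0$ and a phase $\psi$. Put

$$
c_I=\cosh\lambda_I,\quad s_I=\sinh\lambda_I,\quad v_I=\cosh2\lambda_I,\quad C=\prod_I c_I,\quad S=\prod_I s_I,\quad \zeta=2CS\cos\psi ,
$$

and let $e_n$ be the elementary symmetric polynomials of the $v_I$. Appendix A gives

$$
\begin{aligned}
M^2&=m^2(C^2+S^2+\zeta), & \mu^2+\tilde\mu^2&=m^2(C^2+S^2-\zeta),\\
M\mu&=m^2(C^2-S^2), & M^2\tilde\mu^2&=m^4(4C^2S^2-\zeta^2),\\
4\nu&=m\,e_1, & 4M^2-Q^2&=m^2(1+e_2/2).
\end{aligned}\tag{9}
$$

The total scalar charge $\Sigma$ obeys the standard relation [15]

$$
\Sigma^2=m^2+Q^2-M^2=m^2-m_0^2 .\tag{10}
$$

It follows that the extremal limits $m\to0$ meet (4) only in the trivial case $Q=M$, $\Sigma=J=0$.

By (8), the static metric function can be written as

$$
W^2\big|_{a=0}=(R^2-\Sigma^2)^2+gR-4\kappa,\qquad g=8m\mu\nu-8+4Q^2 ,\tag{11}
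$$

which defines $\kappa$. The next lemma, proved in Appendix B, bounds $g$, $\kappa$ and $\tilde\mu$ in terms of the scalar charge.

**Lemma 1.** *Let $M=1$ and $Q\le1$. Then $\Sigma^2\ge0$. With $d=\Sigma/\sqrt3$, there is a number $\sigma\in[0,d^2]$ such that:*

- *(a) $d\le1-m$ and $d\le d_c\equiv(\sqrt3-1)/2$. In particular $m\le1$ and $\Sigma^2<0.41$.*
- *(b) $\mu^2\ge1-\sigma$, $\ (1-\sigma)\tilde\mu^2\le\sigma(\mu^2-1+\sigma)$, and $\ m^2(\mu^2-1)\le\frac14(1-m^2)^2$.*
- *(c) $0\le4\kappa\le\Sigma^2\big[4d^2+\frac13(1-m^2)^2\big]\le\Sigma^2$.*
- *(d) $-\Sigma^2\le-8d^3\le g\le\frac43\Sigma^2$.*

A first consequence is

$$
m^2\mu^2-m_0^2=\Sigma^2+m^2(\mu^2-1)\ge\tfrac23\Sigma^2 .\tag{12}
$$

Thus (4), which reads $|J|\le m_0$, already implies the STU horizon condition $|a|\le m$.

## IV. Shadows

Null geodesics of (1) and (8) separate [13,9]. For a photon of unit energy and axial angular momentum $\xi$, the Hamilton-Jacobi equation is

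$$
\Delta p_x^2+p_\theta^2+\frac{\xi^2}{\sin^2\theta}=G+h+\frac{(L-a\xi)^2}{\Delta}.
$$

A distant observer sees this photon at the Bardeen coordinates [16] $X=-\xi/\sin\theta_0$, $Y=p_\theta(\theta_0)$. Write

$$
a_\perp=a\sin\theta_0,\qquad y=a\cos\theta_0 .
$$

Fixing the separation constant at the observer gives

$$
\Delta p_x^2=\mathcal R(x)\equiv(G+h)\big|_{\theta_0}+\frac{(L+a_\perp X)^2}{\Delta}-X^2-Y^2 .\tag{13}
$$

A ray is *captured* if, traced back from the observer, it crosses the horizon. The shadow is the closure of the set of captured rays.

The edge of the shadow is usually parametrized by the radius of a spherical photon orbit; see Ref. [17] for a recent description of the Kerr case by conics of fixed turning radius. We use a dual parameter instead.

**Lemma 2.** *For $k\ge0$, $M,\mu>0$ and real $\ell$, define on $x>k$ and $w>1$, respectively,*

$$
U(x)=x^2-k^2+4Mx+\frac{(2\mu x+\ell)^2}{x^2-k^2},\qquad V(w)=(w^2-1)k^2+2\ell w+\frac{4(M+\mu w)^2}{w^2-1}.
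$$

*The function $V$ is strictly convex. If $2\mu k+\ell>0$, each function has exactly one critical point, which is its minimum, and $\min U=\min V$. The two points are related by*

$$
x=\frac{2(M+\mu w)}{w^2-1},\qquad w=\frac{2\mu x+\ell}{x^2-k^2}.\tag{14}
$$

*If $2\mu k+\ell<0$, then $\inf V<\inf U$.*

*Proof.* Convexity follows from

$$
\frac{4(M+\mu w)^2}{w^2-1}=4\mu^2+\frac{8M\mu}{w-1}+\frac{4(M-\mu)^2}{w^2-1}.
$$

Let $\Lambda(x,w)=(1-w^2)(x^2-k^2)+2w(2\mu x+\ell)+4Mx$. Then $U(x)=\max_{w\in\mathbb R}\Lambda$ and $V(w)=\max_{x\in\mathbb R}\Lambda$. These maxima are attained on the second and the first curve of (14), respectively.

Suppose $2\mu k+\ell>0$. Then $U$ diverges at both ends of its range, so it has a minimum. At any critical point of $U$, the maximizing $w$ is positive and

$$
0=\partial_x\Lambda=2x(1-w^2)+4\mu w+4M .
$$

This forces $w>1$ and the first relation in (14). Hence $w$ is the unique critical point of $V$, and $U=\Lambda=V$ there.

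Suppose $2\mu k+\ell<0$. Clearly $U\ge4Mk$. If $k>0$, choose $w$ so that the first relation in (14) gives $x=k$. Then $V(w)=\Lambda(k,w)<4Mk$. If $k=0$, then $V\to-\infty$ as $w\to\infty$. ∎

Take $k^2=m^2-a^2$ and $\ell=2m\nu+a_\perp X$. Then $\mathcal R$ differs from $U$ by a constant. Adding the same constant to $V$ gives

$$
\mathcal D(w)=\rho^2(w)-(X-a_\perp w)^2-Y^2,\tag{15}
$$

$$
\rho^2(w)=(w^2-1)(m^2-y^2)+4m\nu w+4\tilde\mu y+8M^2-2Q^2+\frac{8M\mu}{w-1}+\frac{4(M-\mu)^2}{w^2-1}.\tag{16}
$$

Let $\mathcal S$ be the closed convex set on which $\mathcal D(w)\ge0$ for all $w>1$. It is the intersection of the disks with centres $(a_\perp w,0)$ and radii $\rho(w)$.

Applying Lemma 2 again, now with $k^2=m^2-y^2$ and $\ell=2m\nu$, gives

$$
H^2\equiv\min_{w>1}\rho^2=\min_x F>0 .\tag{17}
$$

We denote the two minimizers by $w_*$ and $x_*$. At $X=a_\perp w_*$, the convex function $\mathcal D$ is also minimal at $w_*$. Hence $\mathcal S$ contains the vertical diameter of its smallest disk, and $H$ is the half-height of $\mathcal S$. The unique highest point of $\mathcal S$ is $(a_\perp w_*,H)$. The point $(a_\perp w_*,0)$ is interior, because $\min_w\mathcal D$ is positive there and is concave and finite nearby.

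The set $\mathcal S$ is the shadow. A ray crossing the horizon has positive energy with respect to the horizon generator $\partial_t+[a/L(k)]\partial_\phi$, which means $2\mu k+\ell>0$. A captured ray therefore has $\min\mathcal D=\min\mathcal R\ge0$ and belongs to $\mathcal S$. Conversely, $\inf\mathcal D>0$ at every interior point of $\mathcal S$. Away from the line $2\mu k+\ell=0$, Lemma 2 then gives $\inf\mathcal R>0$, so the ray is captured. Taking closures proves the claim.

The observation of Ref. [2] now follows at once. The KS and KN disks are concentric, and

$$
\rho_{KS}^2(w)-\rho_0^2(w)=\frac{Q^4}{4M^2}(w^2-1).\tag{18}
$$

In the general family the two sets of disks have different centres, and more work is required.

## V. Shadow size

**Theorem.** *Let an STU BH with mass $M$, angular momentum $J$ and total charge $Q$ satisfy (4). Let $\mathcal S$ be its shadow at any inclination, and let $\mathcal S_0$ be the KN shadow with the same $M,J,Q$ and inclination. Then:*

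1. *The half-heights satisfy $H^2\ge H_0^2+\Sigma^2/20$.*
2. *If $\mathcal S_0$ is translated along the $X$ axis until the highest points of the two shadows have the same abscissa, it lies inside $\mathcal S$.*
3. *This inclusion is proper unless the STU metric is the KN metric.*

Both sets are convex. So the area, the perimeter and the width in every direction of $\mathcal S$ are at least those of $\mathcal S_0$. The area and perimeter are strictly larger for every metric other than KN.

### A. The photon orbit at the top of the shadow

Here $y=j/\mu$ and $y^2\le m^2\le1$. Define

$$
\eta=j^2-y^2=y^2(\mu^2-1),\qquad\omega=\Sigma^2+\eta,\qquad T=R^2+y^2-\Sigma^2 .
$$

Then $T_0=T+\omega$ and $G_0=G+\omega$. Equations (8) and (11) give

$$
F=4\tilde\mu y+\frac{T^2-4\eta-4\kappa+gR}{G}.\tag{19}
$$

We will use

$$
\eta\ge-\sigma y^2\ge-\tfrac13\Sigma^2,\qquad 0\le\omega\le\tfrac12 .\tag{20}
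$$

The lower bounds follow from Lemma 1(b). Since $\eta\le j^2\le m_0^2$, we have $\omega\le m^2$, which gives the upper bound when $m^2\le\frac12$. When $m^2\ge\frac12$, Lemma 1(a,b) gives $\Sigma^2<0.26$ and $\eta\le\frac1{16}$.

Differentiating (19),

$$
\tfrac12G^2F'=T(2RG-xT)+4x(\eta+\kappa)-g\,(xR-G/2).\tag{21}
$$

Here $0\le xR-G/2\le xR$, because $0<G\le x^2$. Moreover,

$$
2RG-xT=\Pi(x)-(x+2)\omega=R(x^2-x-2m^2)+(x+2)y^2+x\Sigma^2 .\tag{22}
$$

We claim that

$$
1\le x_0\le x_*\le1+m .\tag{23}
$$

For the lower bound, note that $T\ge R^2-\frac12$ implies $(x+2)T\ge4xR$ for all $x>0$. Set (21) to zero and use the first form in (22). With Lemma 1(c,d) and (20), at $x=x_*$,

$$
\begin{aligned}
T\,\Pi&=\omega(x+2)T-4x(\eta+\kappa)+g(xR-G/2)\\
&\ge x\big[4R\omega-4\eta-\Sigma^2-R\Sigma^2\big]\\
&=x\big[(3x+2)\Sigma^2+4x\eta\big]\ge0 .
\end{aligned}
$$

Hence $x_*\ge x_0$.

For the upper bound, take $x>1+m$. Then $x^2-x-2m^2>0$ and $T\ge\frac43R$. The second form in (22) gives

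$$
\tfrac12G^2F'>y^2\big[(x+2)T-4x\sigma\big]+x\Sigma^2\big(T-\tfrac43R\big)\ge0 .
$$

So $F$ has no critical point in this range, and (23) follows.

### B. The height

In this subsection all functions are evaluated at $x=x_*$. Put $\hat F=F-4\tilde\mu y$. The condition $F'=0$ reads $x\hat F=2RT+g/2$. Since $6d_c^2+4d_c^3=1$, Lemma 1 gives

$$
\hat F-2T=\frac{2T+g/2}{x}\ge\frac{2R^2-6d^2-4d^3}{x}\ge2x+4+\frac1x\ge2x+4+\omega .
$$

The last step uses $\omega\le\frac12$ and $x\le2$.

From (5) and (19) we have the identity

$$
G_0(F-F_0)=\omega(\hat F-2T-\omega)-4\eta-4\kappa+gR+4\tilde\mu y\,G_0 .
$$

Since $0<G_0\le x^2$, it follows that

$$
G_0(F-F_0)\ge(2x+4)\Sigma^2+2x\eta-4\kappa+gR-4x^2|\tilde\mu y| .\tag{24}
$$

The last term comes from the north-south asymmetry of dyonic BHs. By Lemma 1(b), $\tilde\mu^2y^2\le\frac{\sigma}{1-\sigma}(\eta+\sigma y^2)$. The inequality of arithmetic and geometric means then gives

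$$
4x^2|\tilde\mu y|\le2x(\eta+\sigma y^2)+\frac{2x^3\sigma}{1-\sigma}.
$$

Inserting this and Lemma 1(c,d) into (24), we obtain $G_0(F-F_0)\ge\Sigma^2\,\Phi$, where

$$
\Phi=2x+4-\tfrac23m^2x-\tfrac83d(x+1)-4d^2-\tfrac13(1-m^2)^2-\frac{2x^3}{3(1-d^2)} .\tag{25}
$$

The function $\Phi$ is concave in $x$ and decreasing in $d$. By (23), it suffices to bound it at $x=1$ and $x=1+m$.

At $x=1$,

$$
\Phi\ge5-\tfrac{16}3d_c-4d_c^2-\frac{2}{3(1-d_c^2)}>1.7 .
$$

At $x=1+m$,

$$
\Phi=\tfrac{17}3+2m-\tfrac23m^3-\tfrac13m^4-\tfrac83d(2+m)-4d^2-\frac{2(1+m)^3}{3(1-d^2)} .
$$

Replace $d$ by its upper bound, which is $d_c$ for $m\le1-d_c$ and $1-m$ for $m\ge1-d_c$. The result is concave in $m$ on each interval. This is immediate on the first. On the second, the two terms polynomial in $d$ combine into a concave quadratic, and

$$
\frac{(1+m)^3}{m(2-m)}=-m-5+\frac1{2m}+\frac{27}{2(2-m)}
$$

is convex. The values at $m=0$, $1-d_c$ and $1$ are $2.40\ldots$, $0.245\ldots$ and $4/3$.

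Therefore $\Phi>0.24$. Since $G_0\le4$ and $H_0^2\le F_0(x_*)$,

$$
H^2-H_0^2\ge F(x_*)-F_0(x_*)\ge0.06\,\Sigma^2 .
$$

This proves part 1.

### C. The inclusion

Label the disks by $s=(w-1)/\mu>0$. The centre of disk $s$ has abscissa $J\sin\theta_0\,(s+1/\mu)$, so the centres move at the same rate in both geometries. By (11) and (16), the squared radii are

$$
\begin{aligned}
f(s)&=As^2+\Big(\frac{2A}{\mu}+4-2Q^2+\frac g2\Big)s+\frac8s+\frac{4(1-\mu)^2}{\mu s(\mu s+2)}+\text{const},\\
f_0(s)&=A_0s^2+(2A_0+4-2Q^2)s+\frac8s+\text{const},
\end{aligned}\tag{26}
$$

where $A=m^2\mu^2-j^2$ and $A_0=m_0^2-j^2\ge0$. By (12), $A-A_0\ge\frac23\Sigma^2$.

Let $s_*$ and $s_0$ be the minimizers of $f$ and $f_0$. We first show that

$$
\epsilon\equiv s_0-s_*\ge0 .\tag{27}
$$

The first relation in (14) can be written as $2/s=x+2(\mu-1)/(w^2-1)$. In particular $s_0=2/x_0\ge1$.

If $\mu\ge1$, then (23) gives $2/s_*\ge x_*\ge x_0=2/s_0$, which is (27).

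If $\mu<1$, then $1-\mu\le\sigma<0.14$. Differentiating (26) at $s_0$, where $f_0'=0$, we find

$$
\begin{aligned}
f'(s_0)&\ge2(A-A_0)(s_0+1)+\frac g2-\frac{8(1-\mu)^2(\mu s_0+1)}{\mu s_0^2(\mu s_0+2)^2}\\
&\ge\frac83\Sigma^2-\frac12\Sigma^2-\frac{2\sigma^2}{\mu}\ \ge\ 0 .
\end{aligned}
$$

Convexity of $f$ again gives (27).

Now set $\Gamma(s)=f(s)-f_0(s+\epsilon)$ for $s>0$. The term proportional to $(1-\mu)^2$ in (26) is convex, so

$$
\Gamma''(s)\ge2(A-A_0)+\frac{16}{s^3}-\frac{16}{(s+\epsilon)^3}\ge2(A-A_0).
$$

Also $\Gamma'(s_*)=0$ and $\Gamma(s_*)=H^2-H_0^2$. Hence

$$
\Gamma(s)\ge H^2-H_0^2+(A-A_0)(s-s_*)^2\ge0 .\tag{28}
$$

Translate the KN disks by $J\sin\theta_0\,(1/\mu-1-\epsilon)$ along the $X$ axis. The KN disk labelled $s+\epsilon$ becomes concentric with the STU disk labelled $s$, and by (28) it lies inside it. Thus the translated $\mathcal S_0$ lies in every STU disk. The two smallest disks are now concentric, so this is the translation described in part 2.

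### D. The case of equality

The inclusion is proper if $H>H_0$, so suppose $H=H_0$. Part 1 gives $\Sigma=0$. Lemma 1 then gives $\tilde\mu=g=\kappa=0$, $m=m_0$ and $\mu\ge1$, and (24) gives $\eta=0$.

If $\mu=1$ or $J=0$, Eqs. (8) and (11) show that the metric is KN. The remaining case is $\mu>1$, $J\ne0$, $\theta_0=\pi/2$. In this case $A>A_0$.

Suppose a point of $\mathcal S_0$ lies on the circle bounding the smallest KN disk. There $\mathcal D_0$ has a vanishing minimum at the label $w_0$ of that disk. The condition $\mathcal D_0'(w_0)=0$ forces $X=a_\perp w_0$, so the point is the top or the bottom of $\mathcal S_0$.

Now take the upper end of any other vertical chord of the translated $\mathcal S_0$. At this point, $\mathcal D$ equals $\Gamma$ plus the translated KN function, and both terms are nonnegative. The second term is positive near $s_*$. By (28), the first is bounded away from zero elsewhere. Hence $\inf\mathcal D>0$, and the chord extends further within $\mathcal S$. This proves part 3. ∎

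### E. When is the translation needed?

No translation is needed if $\mu\le M$, $\tilde\mu=0$ and $g\ge0$. For $w>1/\mu$, the STU disk $\mu w$ is concentric with the KN disk $w$, and (16) gives

$$
\rho^2(\mu w)-\rho_0^2(w)=\Sigma^2(w^2-1)+\frac g2w+(1-\mu^2)\Big[y^2-m^2w^2+\frac{4(w+1)}{(w-1)(\mu^2w^2-1)}\Big].
$$

The bracket is at least $4/(w-1)^2-w^2$, which is nonnegative for $w\le2$. For $w\ge2$ we have $(1-\mu^2)w^2\le\frac13\Sigma^2w^2\le\Sigma^2(w^2-1)$. The difference is therefore nonnegative, and $\mathcal S_0\subseteq\mathcal S$.

The formulas of the appendices show that two families satisfy these conditions.

- **Pairwise equal dyonic charges:** $\delta_1=\delta_2$, $\delta_3=\delta_4$, and likewise for $\gamma_I$. Here $\lambda_3=\lambda_4=0$, so $\mu=M$ and $\tilde\mu=0$, and (B4) gives $g=0$. This family includes the electric and dyonic KS BHs.
- **Two electric charges:** $\gamma_I=\delta_3=\delta_4=0$. Here $\tilde\mu=0$, $\mu=\nu=m\cosh\delta_1\cosh\delta_2\le M$, $v_1=v_2$ and $v_3=v_4$, so (B5) gives $g\ge0$. These are the metrics of Sen's general electric heterotic BHs [18], including the Kaluza-Klein BH of Ref. [5].

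In general, however, the translation cannot be omitted. Take $\gamma_I=0$ and $\delta_1=\delta_2=\delta_3=-\delta_4\neq0$, with $J\ne0$ obeying (4). Then $\Sigma=0$ and $\mu=(1+m^2)/2m>1$. For an equatorial observer, (19) gives $F=F_0$, so the two shadows have the same height. By (11) and (14), their highest points have abscissas

$$
X=\frac{2J}{x_0^2-m^2}\Big(x_0+\frac{1-Q^2/2}{\mu^2}\Big),\qquad X_0=\frac{2J}{x_0^2-m^2}\Big(x_0+1-\frac{Q^2}2\Big).
$$

These differ. Since each highest point is unique, neither shadow contains the other in Bardeen's coordinates.

## VI. Final remarks

We have compared the KN shadow with the shadow of the general rotating dyonic BH of STU supergravity, at fixed $M$, $J$, total charge and inclination. The results are the following.

- Every such shadow is an intersection of disks with collinear centres, and is therefore convex.
- A translate of the KN shadow always fits inside it. This holds on the whole KN parameter range, including extremality. Within the family, the KN metric is the unique minimizer of shadow area and perimeter.
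- The scalar charge controls the gap, through $H^2-H_0^2\ge\Sigma^2/20$. For KS, the exact gap (18) between the squared disk radii is $\Sigma^2(w^2-1)$, independent of the spin.
- The shadows are nested without translation for pairwise equal charges and for two electric charges. For four unrestricted charges this stronger property fails.

Since the metric and $Q$ are duality invariant, the theorem covers every BH of $\mathcal N=8$ supergravity generated from the Chow-Compère solution. We have treated distant observers and propagation in vacuum only, and we do not claim that the constant $1/20$ is optimal. Whether the inequality persists for scalar couplings that do not admit separable geodesics remains open.

## Appendix A: Four boosts and a phase

We derive (8) and (9) from Eqs. (4)–(8), (14) and (43)–(45) of Ref. [13]. The change of variables below exploits the known $SL(2,\mathbb R)^4$ structure of the time-reduced STU model [19].

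Denote the seed mass and NUT parameters of Ref. [13] by $\mathsf m,\mathsf n$, and put $m^2=\mathsf m^2+\mathsf n^2$. The physical mass, NUT charge and electromagnetic charges are

$$
M=\mathsf m\mu_1+\mathsf n\mu_2,\qquad N=\mathsf m\nu_1+\mathsf n\nu_2,\qquad Q_I=2\frac{\partial M}{\partial\delta_I},\qquad P^I=-2\frac{\partial N}{\partial\delta_I}.
$$

Set $N=0$, and replace the coordinates $r,u$ of Ref. [13] by $x+\mathsf m$ and $\mathsf n+a\cos\theta$. The metric becomes (1), with $W^2=G^2+Gh+L^2$ and

$$
L=2\mu(x+\mathsf m)+4m^2D,\qquad h=4Mx+4\tilde\mu\,a\cos\theta+h_c,\qquad J=a\mu .
$$

Here $\mu=\mathsf m\nu_2-\mathsf n\nu_1$, $\tilde\mu=\mathsf n\mu_1-\mathsf m\mu_2$ and $\nu_2=\iota-D$. The constant $h_c$ does not depend on $a$. The condition $N=0$ gives $\mathsf m\mu=m^2\nu_2$, so $L$ has the form (8) with $\nu=m(\iota+D)$.

To find $h_c$, set $a=0$ and $e^{2\Psi}=\Delta/W$. The static Einstein equation is $(\Delta\Psi')'=V_{\rm BH}/W$, where $V_{\rm BH}\to Q^2$ at infinity [15]. If $W^2=x^4+4Mx^3+ex^2+\dots$, the leading order of this equation gives

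$$
e=8M^2-2Q^2-2m^2 .\tag{A1}
$$

Since $e=h_c+4\mu^2-2m^2$, this completes the derivation of (8).

Next define

$$
\chi_0(\delta)=\tfrac14\sum_I\cosh2\delta_I,\qquad\chi_\pm(\delta)=\prod_I\cosh\delta_I\pm\prod_I\sinh\delta_I ,
$$

and the pairings

$$
\begin{aligned}
[\chi,\chi']_0&=\chi(\delta)\chi'(\gamma),\\
[\chi,\chi']_1&=\sum_I\partial_I\chi(\delta)\,\partial_I\chi'(\gamma),\\
[\chi,\chi']_2&=\tfrac14\sum_{I,K}\partial_I\partial_K\chi(\delta)\,\partial_I\partial_K\chi'(\gamma).
\end{aligned}
$$

Using $2\sinh^2\delta=\cosh2\delta-1$ and $\partial_I^2\chi_\pm=\chi_\pm$, the coefficients (43) and (44) of Ref. [13] read

$$
\begin{aligned}
\mu_1&=2[\chi_0,\chi_0]_0-[\chi_0,\chi_0]_2, & \mu_2&=[\chi_0,\chi_-]_1,\\
\nu_2&=2[\chi_-,\chi_-]_0-[\chi_-,\chi_-]_2, & \nu_1&=-[\chi_-,\chi_0]_1,\\
\iota+D&=[\chi_+,\chi_+]_2 .
\end{aligned}\tag{A2}
$$

Let $\tilde\delta=\frac12\mathsf H\delta$ and $\tilde\gamma=\frac12\mathsf H\gamma$, where $\mathsf H$ has rows $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$. This map is orthogonal, so it preserves the pairings. Expanding in exponentials shows that it exchanges $\chi_0$ with $\chi_+$ and fixes $\chi_-$.

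Put

$$
\begin{aligned}
\alpha_I&=\cosh\tilde\delta_I\cosh\tilde\gamma_I-i\sinh\tilde\delta_I\sinh\tilde\gamma_I,\\
\beta_I&=\sinh\tilde\delta_I\cosh\tilde\gamma_I+i\cosh\tilde\delta_I\sinh\tilde\gamma_I ,
\end{aligned}
$$

and $\mathcal A=\prod_I\alpha_I$, $\mathcal B=\prod_I\beta_I$. Multiplying out, in the tilded variables,

$$
\mathcal A\pm\mathcal B=2[\chi_\pm,\chi_\pm]_0-[\chi_\pm,\chi_\pm]_2-i[\chi_\mp,\chi_\pm]_1 .
$$

Comparison with (A2) gives $\mathcal A+\mathcal B=\mu_1+i\nu_1$ and $\mathcal A-\mathcal B=\nu_2-i\mu_2$. With $\mathsf z=\mathsf m+i\mathsf n$, we obtain

$$
M+iN=\mathsf z\mathcal A+\bar{\mathsf z}\mathcal B,\qquad\mu+i\tilde\mu=\mathsf z\mathcal A-\bar{\mathsf z}\mathcal B,\qquad\iota+D=\tfrac14\sum_I\big(|\alpha_I|^2+|\beta_I|^2\big).
$$

Since $|\alpha_I|^2-|\beta_I|^2=1$, we may write $|\alpha_I|=c_I$, $|\beta_I|=s_I$ and $\mathsf z^2\mathcal A\bar{\mathcal B}=m^2CSe^{i\psi}$. The first five relations in (9) follow on setting $N=0$.

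For the last relation, note that $Q^2=\sum_I|\partial(M+iN)/\partial\tilde\delta_I|^2$, and that $\partial\alpha_I/\partial\tilde\delta_I=\bar\beta_I$ and $\partial\beta_I/\partial\tilde\delta_I=\bar\alpha_I$. Hence

$$
\frac{Q^2}{m^2}=\sum_I\Big(s_I^2\prod_{K\ne I}c_K^2+c_I^2\prod_{K\ne I}s_K^2\Big)+4\zeta=\frac{e_4-1}2+4\zeta .
$$

The last relation in (9) now follows from the first of the identities

$$
8(C^2+S^2)=1+e_2+e_4,\qquad8(C^2-S^2)=e_1+e_3 .\tag{A3}
$$

## Appendix B: Proof of Lemma 1

Put $p=s_1s_2c_3c_4$ and $q=c_1c_2s_3s_4$, so that $pq=CS$ and $|\zeta|\le2pq$. By (9),

$$
\sigma_1\equiv1-\tfrac14m^2(v_1+v_2)(v_3+v_4)=m^2(p^2+q^2+\zeta)\ge0 .\tag{B1}
$$

Define $\sigma_2$ and $\sigma_3$ from the pairings $13|24$ and $14|23$. Their sum is

$$
\sigma_1+\sigma_2+\sigma_3=3-\tfrac12m^2e_2=\Sigma^2 ,
$$

so $\Sigma^2\ge0$. Let $\sigma=\min_i\sigma_i\le d^2$.

**Part (a).** Let

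$$
P_\pm=C+S\pm(p+q)=\cosh(\lambda_1\pm\lambda_2)\cosh(\lambda_3\pm\lambda_4)\ge1 .
$$

Then $1-\sigma_1=m^2P_+P_-$. Also $1\le m(C+S)$ and $\sqrt{\sigma_1}\le m(p+q)$, so $1+\sqrt{\sigma_1}\le mP_+$. Dividing gives $1-\sqrt{\sigma_1}\ge m$.

The same holds for $\sigma_2$ and $\sigma_3$, so $d\le1-m$. The hypothesis $Q\le1$ gives $\sqrt3\,d\le m$. Together these imply $d\le d_c$.

**Part (b).** Relabel so that $\sigma_1=\sigma$. We have

$$
2m^2(p+q)=m^2(P_+-P_-)\le m^2P_+P_--m^2\le1-m^2 .
$$

By (9), $\tilde\mu^2$ is the product of $m^2(2pq+\zeta)\in[0,\sigma]$ and $m^2(2pq-\zeta)\ge0$. The second factor is at most

$$
m^2(p^2+q^2-\zeta)=\sigma+\mu^2+\tilde\mu^2-1 .
$$

This gives $(1-\sigma)\tilde\mu^2\le\sigma(\mu^2-1+\sigma)$. For $\sigma>0$ it implies $\mu^2\ge1-\sigma$. For $\sigma=0$ we have $\tilde\mu=0$, and the nonnegativity of the last display gives the same conclusion.

The second factor is also at most $m^2(p+q)^2$, and $\mu^2-1\le-2m^2\zeta\le m^2(p+q)^2$. Therefore

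$$
m^2\tilde\mu^2\le\tfrac14\sigma(1-m^2)^2,\qquad m^2(\mu^2-1)\le\tfrac14(1-m^2)^2 .\tag{B2}
$$

**Parts (c) and (d).** Restore $M$ for a moment. Equations (8), (9), (A1) and (A3) give

$$
\begin{aligned}
W^2\big|_{a=0}&=x^4+4Mx^3+ex^2+(8m\mu\nu-4m^2M)x+m^2(4\mu^2+4\nu^2-e-m^2),\\
\prod_I(x+mv_I)&=x^4+4\nu x^3+ex^2+(8m\mu M-4m^2\nu)x+m^2(4\mu^2+4M^2-e-m^2)+4m^2\tilde\mu^2 .
\end{aligned}\tag{B3}
$$

For a quartic $x^4+a_1x^3+a_2x^2+a_3x+a_4$ with roots $x_I$, the three products of the type $(x_1+x_2)(x_3+x_4)$ are the roots of the resolvent

$$
Z^3-2a_2Z^2+(a_2^2+a_1a_3-4a_4)Z-(a_1a_2a_3-a_1^2a_4-a_3^2).
$$

For the first quartic in (B3),

$$
\begin{aligned}
a_1a_3-4a_4&=32mM\mu\nu-16m^2(M^2+\mu^2+\nu^2)+4m^2(e+m^2),\\
a_1a_2a_3-a_1^2a_4-a_3^2&=32mM\mu\nu(e+2m^2)-64m^2(M^2\mu^2+M^2\nu^2+\mu^2\nu^2).
\end{aligned}
$$

Both expressions are symmetric under $M\leftrightarrow\nu$ at fixed $e$. The resolvent of the second quartic therefore equals that of the first plus $16m^2\tilde\mu^2(4\nu^2-Z)$.

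Now set $M=1$, $Z=4(1-z)$ and $b=1-\nu^2$. By (11), the first resolvent is $-64(z^3-\Sigma^2z^2+\kappa z-g^2/64)$. By (B1), the second is $-64\prod_i(z-\sigma_i)$. Comparing coefficients,

$$
\kappa=\sum_{i<l}\sigma_i\sigma_l+m^2\tilde\mu^2,\qquad\frac{g^2}{64}=\sigma_1\sigma_2\sigma_3+m^2\tilde\mu^2b .\tag{B4}
$$

Since $\sum_{i<l}\sigma_i\sigma_l\le3d^4$, part (c) follows from (B2) and $d\le d_c$.

Let $\tau_1=\frac m4(v_1+v_2-v_3-v_4)$, and define $\tau_2,\tau_3$ with the sign patterns $(+-+-)$ and $(+--+)$. Then $\sigma_i=b+\tau_i^2$, so $b\le\sigma\le d^2$. Equations (B2) and (B4), with $m^2\ge3d^2$, give

$$
g^2\le16d^4\big[4d^2+(1-3d^2)^2\big]\le16d^4 .
$$

Hence $g\le\frac43\Sigma^2$.

For the lower bound, expand

$$
m^3e_3=4\nu^3-4\nu\sum_i\tau_i^2+8\tau_1\tau_2\tau_3 .
$$

Combine this with $8m\mu=m^3e_3+4m^2\nu$ from (B3), with $\sum_i\tau_i^2=\Sigma^2-3b$, and with (11). The result is

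$$
g=4b\,(Q^2-2b)+8\nu\,\tau_1\tau_2\tau_3 .\tag{B5}
$$

If $b\ge0$, then $\nu\le1$, $\tau_i^2\le\sigma_i$ and $Q^2\ge\Sigma^2\ge3b$. So (B5) gives $g\ge-8\sqrt{\sigma_1\sigma_2\sigma_3}$. If $b\le0$, the same bound follows from (B4). In both cases

$$
g\ge-8d^3=-\tfrac83d\,\Sigma^2\ge-\Sigma^2 .\qquad∎
$$
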